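\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\title{P\'olya's conjecture for Dirichlet eigenvalues of balls and shells\\
in complex, quaternionic and octonionic hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove P\'olya's Dirichlet inequality for all geodesic balls and
geodesic shells in the complex and quaternionic hyperbolic spaces and
in the octonionic hyperbolic plane. Euclidean and real hyperbolic balls
were treated earlier, and these are the remaining noncompact two-point
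homogeneous spaces. For balls, the inequality holds strictly even when
the energy is measured from the bottom of the spectrum of the ambient
space. No larger shift is possible. The angular spectrum is indexed by
a two-dimensional lattice with polynomial multiplicities. In one
lattice direction we apply Li's quadrature for the inverse action.
Integration in that direction produces a convex function of the second
variable, and Jensen's inequality then gives the exact Weyl constant.
Shells are handled by a commutation argument. For complex hyperbolic
balls the inequality also holds at every Aharonov--Bohm flux around a
complex hyperplane through the centre.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

For a bounded open set \(\Omega\) in a complete Riemannian manifold of
dimension \(d\), list the Dirichlet eigenvalues of the Laplacian with
multiplicity as \(\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots\), and put
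\[
N_D(\Omega,\Lambda)=\#\{j:\lambda_j(\Omega)\le\Lambda\},\qquad
L_{0,d}=\frac{\omega_d}{(2\pi)^d}.
\]
Here \(\omega_d\) is the volume of the Euclidean unit ball. P\'olya
conjectured \cite{Polya54} that every Euclidean domain satisfies
\begin{equation}\label{eq:polya}
N_D(\Omega,\Lambda)\le L_{0,d}|\Omega|\Lambda^{d/2}\qquad(\Lambda>0),
\end{equation}
and verified this for tiling domains \cite{Polya61}. By Weyl's law theconstant cannot be lowered. Filonov, Levitin, Polterovich and Sher
settled the cases of balls \cite{FLPS} and planar annuli
\cite{FLPSann}, and Li settled spherical shells in all dimensions
\cite{Li}.

On a curved manifold the validity of \eqref{eq:polya} depends on the
geometry. It holds for the two-dimensional hemisphere \cite{BB} and
fails for every hemisphere of higher dimension \cite{FMS}. In real
hyperbolic space, Ilyin, Laptev and Weinmann obtained a P\'olya-type
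bound with a larger constant \cite{ILW}, and Dai and Zhao recently
proved P\'olya's conjecture for geodesic balls \cite{DZ}.

We treat all the other rank-one symmetric spaces of noncompact type.
Let \(X=\mathbb FH^n\), where \(\mathbb F\) is \(\mathbb C\),
\(\mathbb H\) or \(\mathbb O\) and \(n\ge2\), with \(n=2\) for the
octonions. Normalize the sectional curvature to lie in \([-4,-1]\), and set
\[
a=\dim_{\mathbb R}\mathbb F\in\{2,4,8\},\qquad d=an,\qquad
\rho=\frac{d+a-2}{2}\ge2 .
\]
The Laplacian of \(X\) has spectrum \([\rho^2,\infty)\). Let \(B_R\)
be a geodesic ball of radius \(R>0\).

\begin{theorem}[Geodesic balls]\label{thm:ball}
For every \(R>0\) and \(\Lambda>\rho^2\),
\begin{equation}\label{eq:ball}
N_D(B_R,\Lambda)<L_{0,d}|B_R|(\Lambda-\rho^2)^{d/2}.
\end{equation}
In terms of individual eigenvalues,
\[
\lambda_j(B_R)>\rho^2+\left(\frac{j}{L_{0,d}|B_R|}\right)^{2/d}
\qquad(j\ge1).
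\]
\end{theorem}

In particular, \(B_R\) satisfies \eqref{eq:polya} strictly. The shift
\(\rho^2\) is the largest one valid for all radii, because
\(\lambda_1(B_R)\to\rho^2\) as \(R\to\infty\). Combined with
\cite{FLPS,DZ}, the theorem establishes the Dirichlet P\'olya inequality
for geodesic balls in every noncompact two-point homogeneous space.

The second theorem concerns the concentric shells
\(A_{r_1,r_2}=B_{r_2}\setminus\overline{B_{r_1}}\).

\begin{theorem}[Geodesic shells]\label{thm:shell}
For \(0<r_1<r_2\) and \(\Lambda>\rho^2\),
\begin{equation}\label{eq:shell}
N_D(A_{r_1,r_2},\Lambda)\le
L_{0,d}|A_{r_1,r_2}|(\Lambda-\rho^2+1)^{d/2}.
\end{equation}
Hence every geodesic shell satisfies \eqref{eq:polya} strictly at all
positive energies.
\end{theorem}

Corollary~\ref{cor:flux} extends Theorem~\ref{thm:ball} to
Aharonov--Bohm operators on complex hyperbolic balls.

\subsection{The lattice estimate}

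As in \cite{FLPS,Li}, we bound each radial count by the number of
integers \(i\ge1\) with \(i-1/4<G\), where \(G\) is the classical
radial action. We take from \cite{Li} the idea of inverting the action.
The resulting sum is then a quadrature rule with one node in each unit
cell, and the margin of each cell absorbs the rounding error of one
radial level. This margin is half a lattice step.

In constant curvature there is a single angular parameter. In \(X\),
the geodesic spheres are stretched along the fibres of a Hopf
fibration, and there are two: the degree of a spherical harmonic and
its degree along the fibre. If the second is held fixed, the first
moves in steps of two, so half a step is not enough. The corresponding
eigenvalues of the sphere are Landau levels of its base. In the plane,
Landau levels are known to violate P\'olya's inequality \cite{FLW}.

We therefore use coordinates \(P,Q\) which, up to constants, are the
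half-sum and half-difference of the two degrees. The action is convex
in \(P\), and its slope has absolute value less than \(1/2\)
(Lemma~\ref{lem:slope}). The quadrature replaces the sum over \(P\) by
an integral. No margin is then needed for \(Q\), because that integral
is a convex function of \(Q\) (Lemma~\ref{lem:convex}). In the complex
case this requires a symmetrization of the multiplicities. In the other
two cases it uses their vanishing on the diagonal \(P=Q\).

\subsection{Related results and organisation}

Strichartz proved bounds for sums of eigenvalues on homogeneous
manifolds \cite{Str}. Tang and Wang proved \eqref{eq:polya} for all
bounded simply connected Euclidean plane domains \cite{TW}. Our argument for
shells combines the Darboux--Crum commutation \cite{Crum} with a device
of Glaser, Grosse and Martin \cite{GGM}, who applied one-dimensional
moment inequalities with angular momentum as the spectral parameter.

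Section~\ref{sec:2} states two lattice estimates and reduces the
spectral problem to them. Section~\ref{sec:3} deduces the main theorems.
The quadrature is in Section~\ref{sec:4}, the geometry of the action in
Section~\ref{sec:5}, and the proofs of the lattice estimates in
Section~\ref{sec:6}. Section~\ref{sec:7} treats magnetic flux and lists
remaining questions. Appendix~\ref{app} evaluates a limiting phase.

\section{The lattice estimates and spectral reduction}\label{sec:2}

\subsection{The action}

Write \(\Lambda=\rho^2+k^2\) with \(k>0\), and put \(\kappa=k/2\).
We abbreviate \(S=\sinh2r\) and \(C=\cosh2r\). For \(P,Q\ge0\), define
\begin{equation}\label{eq:V}
\begin{aligned}
V_{P,Q}(r)&=\frac{(P+Q)^2}{\sinh^2r}-\frac{(P-Q)^2}{\cosh^2r}\\
&=\frac{4PQ}{\sinh^2r}+\frac{4(P-Q)^2}{S^2}
=\frac{4(P^2+Q^2+2CPQ)}{S^2}.
\end{aligned}
\end{equation}
This function is symmetric in \(P,Q\) and increasing in each of them.
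For \(P+Q>0\), it decreases from infinity to zero as \(r\) increases.
The action of \(B_R\) and its counting function are
\[
G(P,Q)=G_R(P,Q)=\frac1\pi\int_0^R\sqrt{(k^2-V_{P,Q})_+}\,dr,\qquad
q(P,Q)=\#\{i\ge1:i-\tfrac14<G(P,Q)\}.
\]
Both have bounded support.

The multiplicities involve the integers
\[
\beta=\frac a2-1\in\{0,1,3\},\qquad \gamma=\frac{d-a}2\ge1,
\]
with \(\gamma\ge2\) when \(a\ge4\). Put
\[
\cL=\frac\gamma2+\mathbb N_0,\qquad
b(x)=\prod_{i=1}^{\gamma-1}\Bigl(x-\frac\gamma2+i\Bigr),\qquad
c_X=\frac{2\,\beta!}{(2\beta)!\,(\beta+\gamma)!\,(\gamma-1)!}.
\]
The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
0<b(x)\le x^{\gamma-1}\qquad(x\in\cL).
\end{equation}
Finally, on the quadrant \(P,Q\ge0\), let
\[
\varphi(P,Q)=
\begin{cases}
P^\gamma,&a=2,\\
(P-Q)_+^{2\beta}(P+Q)P^{\gamma-1},&a\ge4,
\end{cases}
\qquad
d\mu=c_X\,\varphi(P,Q)\,Q^{\gamma-1}\,dP\,dQ.
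\]
The function \(\varphi\) is convex and nondecreasing in \(P\). The
density of \(\mu\) is homogeneous of degree \(d-3\).

\begin{theorem}[Weighted lattice estimate]\label{thm:lattice}
For all \(k,R>0\),
\[
c_X\sum_{P,Q\in\cL}b(Q)\varphi(P,Q)\,q(P,Q)<\int G\,d\mu .
\]
\end{theorem}

For shells we use a version that assumes only monotonicity, at the cost
of half a step in each variable.

\begin{proposition}[Shifted lattice estimate]\label{prop:monotone}
Let \(F\ge0\) be a Borel function on the quadrant such that
\(F(P,Q)\ge F(P',Q')\) whenever \(V_{P,Q}\le V_{P',Q'}\) on
\((0,\infty)\). Then
\[
c_X\sum_{P,Q\in\cL}b(Q)\varphi(P,Q)\,F(P+\tfrac12,Q+\tfrac12)
\le\int F\,d\mu .
\]
\end{proposition}

Both statements are proved in Section~\ref{sec:6}.

\subsection{Spectral reduction}

We use the following description of the distance spheres of \(X\);
see \cite{BLP}. Split the round metric of \(\mathbb S^{d-1}\) as
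\(g_h+g_v\), where \(g_v\) is the part along the Hopf fibres
\(\mathbb S^{a-1}\). In polar coordinates the metric of \(X\) is
\[
dr^2+\sinh^2r\,g_h+\sinh^2r\cosh^2r\,g_v,
\]
and its volume density is \(\sinh^{d-1}r\cosh^{a-1}r\). The round
Laplacian commutes with the Laplacian along the fibres. Their joint
eigenspaces are indexed by \(j,l\in\mathbb N_0\), with respective
eigenvalues \((j+2l)(j+2l+d-2)\) and \(j(j+a-2)\). In the coordinates
\[
Q=l+\frac\gamma2,\qquad P=Q+j+\beta,
\]
the joint eigenspace has dimension
\begin{equation}\label{eq:mult}
\frac{\beta!}{(\beta+\gamma)!\,(\gamma-1)!}\;m_j\,(P+Q)\,b(P)\,b(Q).
\end{equation}
Here \(m_j\) is the dimension of the space of spherical harmonics of
degree \(j\) on \(\mathbb S^{a-1}\).

For \(h=\sinh^sr\,\cosh^tr\), differentiation gives
\begin{equation}\label{eq:hpp}
\frac{h''}h=\frac{s(s-1)}{\sinh^2r}-\frac{t(t-1)}{\cosh^2r}+(s+t)^2 .
\end{equation}
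Conjugation by the square root of the volume density therefore reduces
the Laplacian on the joint eigenspace to \(\rho^2+L_{P,Q}\), where
\[
L_{P,Q}=-\frac{d^2}{dr^2}+V_{P,Q}-\frac1{S^2}.
\]

\begin{proposition}[Spectral reduction]\label{prop:reduction}
Let \(\Omega\) be a ball or a shell. Let \(n(P,Q)\) count the
eigenvalues at most \(k^2\) of \(L_{P,Q}\) on the corresponding radial
interval. The boundary conditions are Dirichlet at positive endpoints
and regular at the origin. Then
\[
N_D(\Omega,\rho^2+k^2)\le
c_X\sum_{P,Q\in\cL}b(Q)\varphi(P,Q)\,n(P,Q).
\]
\end{proposition}

\begin{proof}
For \(a=2\) we have \(m_0=1\) and \(m_j=2\) for \(j\ge1\). Since
\(n\) is symmetric, \eqref{eq:mult} gives
\[
N_D(\Omega,\rho^2+k^2)=\frac{c_X}2\sum_{P,Q\in\cL}(P+Q)b(P)b(Q)n(P,Q)
=c_X\sum_{P,Q\in\cL}Pb(P)b(Q)n(P,Q).
\]
For \(a\ge4\), the arithmetic--geometric mean inequality gives
\[
m_j=\frac{2(j+\beta)}{(2\beta)!}\prod_{i=1}^{2\beta-1}(j+i)
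\le\frac{2(P-Q)^{2\beta}}{(2\beta)!}.
\]
In both cases it remains to apply \eqref{eq:amgm} to \(b(P)\).
\end{proof}

The next lemma is the counterpart, for Jacobi functions, of the Bessel
phase bounds in \cite{Horsley,FLPS}. The comparison through a
third-order equation goes back to Hartman \cite{Hartman}.

\begin{lemma}[Phase bound]\label{lem:phase}
For the ball \(B_R\), we have \(n(P,Q)\le q(P,Q)\) for all real
\(P,Q\ge0\) with \(P+Q>0\).
\end{lemma}

\begin{proof}
Put \(V=V_{P,Q}\), \(\chi=S^{-2}\) and \(U=k^2-V+\chi\). Let \(f\) be
the solution of \(f''+Uf=0\) asymptotic to \(e^{ikr}\) at infinity. Its
Wronskian gives \((\arg f)'=k/|f|^2\). The equation is nonoscillatory
at zero, so we can define
\[
\vartheta(r)=\arg f(r)-\arg f(0+).
\]
The functions \(|f|\sin\vartheta\) and \(|f|\cos\vartheta\) are
solutions, and their ratio tends to zero at the origin. The first is
therefore the regular solution, and Sturm's oscillation theorem gives
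\(n(P,Q)=\lfloor\vartheta(R)/\pi\rfloor\).

We claim that
\begin{equation}\label{eq:speed}
\vartheta'>\sqrt{(k^2-V)_+}.
\end{equation}
It suffices to work on the half-line where \(V<k^2\). Set
\[
y=\frac{|f|^2}k,\qquad z=(k^2-V)^{-1/2},\qquad
\mathcal Tv=v'''+4Uv'+2U'v .
\]
The operator \(\mathcal T\) annihilates products of solutions, so
\(\mathcal Ty=0\). Direct substitution gives
\[
\mathcal Tz=z'''+4\chi z'+2\chi'z .
\]
The expansion \(\sinh^{-2}r=4\sum_{i\ge1}ie^{-2ir}\) and \eqref{eq:V}
show that \(\chi\) and \(V\) are completely monotone. So is \(z\),
which is a power series in \(V\) with positive coefficients. Hence
\(\mathcal Tz<0\).

Fix \(r\), and let \(v\) be the square of the real solution with value
zero and derivative one at \(r\). For \(e=z-y\), since
\(\mathcal Tv=0\),
\[
v\,\mathcal Te=(ve''-v'e'+v''e+4Uve)' .
\]
At infinity \(v,v',v''\) are bounded and \(e,e',e''\) tend to zero.
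At \(r\) we have \(v=v'=0\) and \(v''=2\). Thus
\(2e(r)=-\int_r^\infty v\,\mathcal Tz>0\), which proves \eqref{eq:speed}.

It follows that \(\vartheta(R)-\pi G_R(P,Q)\) is strictly increasing in
\(R\). We show in Appendix~\ref{app} that
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}\{\vartheta(R)-\pi G_R(P,Q)\}\le\frac\pi4 .
\end{equation}
Consequently \(n(P,Q)<G_R(P,Q)+1/4\), which is the assertion.
\end{proof}

\section{Proofs of the main theorems}\label{sec:3}

\subsection{The phase volume}

\begin{lemma}[Weyl constant]\label{lem:volume}
Let \(J\subset(0,\infty)\) be a bounded interval, and let
\(\Omega_J\subset X\) be the set of points whose radius lies in \(J\).
For \(E>0\),
\[
\int\left(\frac1\pi\int_J\sqrt{(E-V_{P,Q})_+}\,dr\right)d\mu
=L_{0,d}|\Omega_J|E^{d/2}.
\]
\end{lemma}

\begin{proof}
For functions symmetric in \(P,Q\), integration against \(\mu\) equals
integration over \(P>Q>0\) against
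\[
c_X(P-Q)^{2\beta}(P+Q)(PQ)^{\gamma-1}\,dP\,dQ .
\]
Fix \(r\), and introduce \(x,y>0\) by \(4PQ=x^2\sinh^2r\) and
\(P-Q=y\sinh r\cosh r\). Then \(V_{P,Q}(r)=x^2+y^2\). The map
\((P,Q)\mapsto(PQ,P-Q)\) has Jacobian of absolute value \(P+Q\), so the
measure becomes
\[
2^{1-2\gamma}c_X\sinh^{d-1}r\cosh^{a-1}r\;
x^{2\gamma-1}y^{2\beta}\,dx\,dy .
\]
The integral of \(x^{2\gamma-1}y^{2\beta}\) over the unit quarter disk
is \(B(\gamma,\beta+1/2)/(2d-2)\), and the duplication formula gives
\(4^{-\gamma}c_XB(\gamma,\beta+1/2)=2/(d-2)!\). Therefore
\[
\mu\{V_{P,Q}(r)<\tau^2\}
=\frac{2\tau^{d-1}}{(d-1)!}\sinh^{d-1}r\cosh^{a-1}r
=\frac{\omega_{d-1}\tau^{d-1}}{(2\pi)^{d-1}}\,|\partial B_r| .
\]
The left-hand side in the lemma thus equals
\[
\frac{|\Omega_J|}{(2\pi)^d}\int_{\mathbb R^{d-1}}
2\sqrt{(E-|\xi|^2)_+}\,d\xi=L_{0,d}|\Omega_J|E^{d/2}.\qedhere
\]
\end{proof}

\subsection{Geodesic balls}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
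Proposition~\ref{prop:reduction}, Lemma~\ref{lem:phase},
Theorem~\ref{thm:lattice} and Lemma~\ref{lem:volume} give
\[
N_D(B_R,\rho^2+k^2)<\int G\,d\mu=L_{0,d}|B_R|k^d .
\]
Letting \(k\downarrow0\) shows that every eigenvalue exceeds
\(\rho^2\). We may therefore take \(\Lambda=\lambda_j(B_R)\) in
\eqref{eq:ball}, which yields the second formulation.
\end{proof}

\subsection{Geodesic shells}

Let \(J=(r_1,r_2)\) and \(E>k^2+1\). Let \(F(P,Q)\) be the maximal
dimension of a space of compactly supported \(H^1\) functions on
\((0,\infty)\) on which the form
\begin{equation}\label{eq:form}
\int_0^\infty\Bigl\{|v'|^2+
\bigl(V_{P,Q}-S^{-2}+1-E\mathbf 1_J\bigr)|v|^2\Bigr\}\,dr
\end{equation}
is negative definite. The function \(F\) is symmetric and lower
semicontinuous, and it has the monotonicity required in
Proposition~\ref{prop:monotone}.

\begin{lemma}[Half-step shift]\label{lem:shift}
For the shell, \(n(P,Q)\le F(P+\frac12,Q+\frac12)\) whenever
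\(P,Q\ge\frac12\).
\end{lemma}

\begin{proof}
By symmetry assume \(P\ge Q\), and suppose \(N=n(P,Q)\ge1\). Put
\[
h=(\sinh r)^{P+Q+1/2}(\cosh r)^{Q-P-1/2},\qquad
Du=h(u/h)',\qquad D^*v=-(hv)'/h .
\]
Applying \eqref{eq:hpp} to \(h\) and to \(1/h\) gives
\[
D^*D=L_{P+1/2,\,Q-1/2}+4Q^2\le L_{P,Q}+4Q^2,\qquad
DD^*=L_{P+1/2,\,Q+1/2}+4Q^2 .
\]
Set \(E_0=E-1+4Q^2\), and choose \(E_1\) with \(k^2+4Q^2<E_1<E_0\).
Let \(u\ne0\) be a real solution of \(D^*Du=E_1u\) with \(u(r_1)=0\).
By Sturm's theorem it has zeros \(r_1=z_0<z_1<\cdots<z_N<r_2\).
The function \(v=Du\) satisfies \(D^*v=E_1u\) and \(DD^*v=E_1v\).
Rolle's theorem for \(u/h\) provides zeros \(y_i\in(z_{i-1},z_i)\)
of \(v\), for \(1\le i\le N\).

Let \(I_i=[y_i,y_{i+1}]\) for \(i<N\), and let \(I_N=[y_N,z_N]\).
Define \(v_i=v\) on \(I_i\). Continue \(v_N\) to the right of \(z_N\)
by \(h(z_N)v(z_N)/h\), and set all the \(v_i\) equal to zero elsewhere.
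The added tail decays exponentially and is annihilated by \(D^*\).
The product \(vD^*v\) vanishes at both ends of each \(I_i\), so
integration by parts gives
\[
\int_0^\infty|D^*v_i|^2=E_1\int_{I_i}v^2<E_0\int_Jv_i^2 .
\]
The supports of the \(v_i\) have disjoint interiors. Hence the form of
\(DD^*-E_0\mathbf1_J\) is negative definite on their span, and this
remains true after a distant cutoff of \(v_N\). Since \(4Q^2\ge1\),
\[
4Q^2-E_0\mathbf1_J\ge1-E\mathbf1_J .
\]
The form \eqref{eq:form} at \((P+\frac12,Q+\frac12)\) is therefore
negative definite on the same space.
\end{proof}

We use the sharp Lieb--Thirring inequality \cite{LT,AL} in the following
form. Let \(U\ge0\) be bounded and compactly supported on \(\mathbb R\),
and let \(N_U(\tau)\) count the eigenvalues of \(-d^2/dt^2-U\) below
\(-\tau^2\). If \(d\ge4\), then
\begin{equation}\label{eq:LT}
\int_0^\infty\tau^{d-2}N_U(\tau)\,d\tau
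\le\frac1\pi\int_0^\infty\tau^{d-2}\int_{\mathbb R}
\sqrt{(U-\tau^2)_+}\,dt\,d\tau .
\end{equation}
This is the semiclassical bound for the eigenvalue moment of order
\((d-1)/2\ge3/2\).

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Propositions~\ref{prop:reduction} and~\ref{prop:monotone}, together with
Lemma~\ref{lem:shift}, give
\[
N_D(A_{r_1,r_2},\rho^2+k^2)\le\int F\,d\mu .
\]
We estimate the integral along rays. Fix \(P,Q>0\), and put
\(V=V_{P,Q}\) and \(\eta=V^{-1/4}\). With
\(\varepsilon=2PQ/(P^2+Q^2)\), the function \(\eta\) is a constant
multiple of \(S^{1/2}(1+\varepsilon C)^{-1/4}\). Differentiation gives
\begin{equation}\label{eq:liouville}
\frac{\eta''}{\eta}+\frac1{S^2}
=1-\frac{2\varepsilon C}{1+\varepsilon C}
+\frac54\left(\frac{\varepsilon S}{1+\varepsilon C}\right)^2\le1,
\end{equation}
because \(\varepsilon S<\varepsilon C<1+\varepsilon C\).

Substitute \(v=\eta w\) and \(dt=\sqrt V\,dr\). Then
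\[
\int|v'|^2\,dr=\int|w_t|^2\,dt-\int\frac{\eta''}{\eta}|v|^2\,dr .
\]
By \eqref{eq:liouville}, the form \eqref{eq:form} at \((\tau P,\tau Q)\)
is at least
\[
\int\bigl\{|w_t|^2+(\tau^2-U)|w|^2\bigr\}\,dt,\qquad U=E\mathbf1_J/V .
\]
Extending \(w\) and \(U\) by zero to the whole line gives
\(F(\tau P,\tau Q)\le N_U(\tau)\). Moreover,
\[
\int_{\mathbb R}\sqrt{(U-\tau^2)_+}\,dt
=\int_J\sqrt{(E-V_{\tau P,\tau Q})_+}\,dr .
\]
In polar coordinates \(\mu\) has radial density \(\tau^{d-2}\). Thus
\eqref{eq:LT} and Lemma~\ref{lem:volume} yield
\[
\int F\,d\mu\le L_{0,d}|A_{r_1,r_2}|E^{d/2}.
\]
Letting \(E\downarrow k^2+1\) proves \eqref{eq:shell}. The shell lies in
a ball, so it has no eigenvalue at or below \(\rho^2\). Since
\(\rho^2>1\), the strict form of \eqref{eq:polya} follows.
\end{proof}

\section{Inverse action and cell quadrature}\label{sec:4}

The first lemma is the cell argument of \cite{Li} for a convex action,
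with a general convex weight. The weights \(W(x)=(x-x_0)_+\) give the
tail estimates of \cite{FLPS,FLPSmag}.

\begin{lemma}[Weighted quadrature]\label{lem:quad}
Let \(g\ge0\) be continuous, convex and of bounded support on
\([0,\infty)\), and differentiable with \(g'>-1/2\) on \((0,\infty)\).
Put \(x(t)=|\{g>t\}|\) for \(t>0\), and \(t_i=i-1/4\). If \(W\) is
convex and nondecreasing on \([0,\infty)\) with \(W(0)=0\), then
\[
\sum_{i\ge1:\ t_i<g(0)}W\bigl(x(t_i)+\tfrac12\bigr)
\le\int_0^\infty g(P)W'(P)\,dP .
\]
The inequality is strict if its left-hand side is positive.
\end{lemma}

\begin{proof}
The function \(x\) is the inverse of \(g\) on \((0,g(0))\) and vanishes
afterwards, so it is convex on \((0,\infty)\). If \(t_i<g(0)\), then
\(x'(t_i)<-2\). Integrating the tangent at \(t_i\) over the cell gives
\[
\int_{i-1}^ix(t)\,dt\ge x(t_i)-\tfrac14x'(t_i)>x(t_i)+\tfrac12 .
\]
By Jensen's inequality,
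\(\int_{i-1}^iW(x(t))\,dt\ge W(x(t_i)+\frac12)\). This is strict when
the right-hand side is positive, because \(W\) increases strictly
wherever it is positive. Sum over the cells and use
\(\int_0^\infty W(x(t))\,dt=\int_0^\infty gW'\).
\end{proof}

The second lemma sums over \(Q\) without using any margin.

\begin{lemma}[Binomial midpoint rule]\label{lem:midpoint}
If \(\Psi\ge0\) is convex on \([0,\infty)\), then
\[
\sum_{Q\in\cL}b(Q)\Psi(Q)\le\int_0^\infty Q^{\gamma-1}\Psi(Q)\,dQ .
\]
\end{lemma}

\begin{proof}
Tile \([0,\infty)^\gamma\) by unit lattice cubes. For \(Q\in\cL\),
exactly \(b(Q)/(\gamma-1)!\) of their centres have coordinate sum \(Q\).
Apply Jensen's inequality to \(\Psi(x_1+\dots+x_\gamma)\) on each cube.
The integral of this function over the orthant is
\(\int_0^\infty Q^{\gamma-1}\Psi(Q)\,dQ/(\gamma-1)!\).
\end{proof}

\section{Geometry of the action}\label{sec:5}

\subsection{The first lattice direction}

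\begin{lemma}[Slope of the action]\label{lem:slope}
For each \(Q\ge0\), the function \(G(\cdot,Q)\) satisfies the hypotheses
of Lemma~\ref{lem:quad}. Where \(P>0\) and \(G>0\),
\begin{equation}\label{eq:slope}
-\pi\,\partial_PG(P,Q)=
\arccos\frac{P\cosh2R+Q}{\sinh2R\,\sqrt{\kappa^2+P^2}} .
\end{equation}
\end{lemma}

\begin{proof}
For \(P>0\), put
\[
M=\sqrt{\kappa^2+P^2},\qquad
\Delta=\kappa^2S^2-P^2-Q^2-2CPQ,\qquad
\xi=\frac{PC+Q}{SM}.
\]
Then
\[
k^2-V_{P,Q}=\frac{4\Delta}{S^2},\qquad
1-\xi^2=\frac{\Delta}{S^2M^2},\qquad
\partial_r\xi=-\frac{2(P+QC)}{S^2M}.
\]
On the set \(\Delta>0\) it follows that
\[
-\partial_P\sqrt{k^2-V_{P,Q}}=\frac{2(P+QC)}{S\sqrt\Delta}
=\partial_r\arccos\xi .
\]
At the turning point \(\xi=1\). The integrand defining \(G\) is monotone
and absolutely continuous in \(P\), so Tonelli's theorem justifies
integrating this identity. This gives \eqref{eq:slope}.

The right-hand side of \eqref{eq:slope} is less than \(\pi/2\) and
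tends to zero at the edge of the support. For convexity it remains to
show that \(\xi\) increases with \(P\) where \(\Delta>0\). There
\[
2PQ(C+1)\le P^2+Q^2+2CPQ<\kappa^2(C^2-1),
\]
so \(PQ<\kappa^2C\), and
\(\partial_P\xi=(\kappa^2C-PQ)/(SM^3)>0\).
\end{proof}

\subsection{The second lattice direction}

When \(a\ge4\), we also use the variable \(\nu=P+Q\) and write
\begin{equation}\label{eq:psi}
\psi(\nu,Q)=\nu\,(\nu-2Q)_+^{2\beta}\,(\nu-Q)_+^{\gamma-1},
\qquad\text{so that}\quad\varphi(P,Q)=\psi(P+Q,Q).
\end{equation}
This function is continuously differentiable, since \(2\beta\ge2\). It
is convex and nondecreasing in \(\nu\), and convex and nonincreasing in
\(Q\). Indeed, each of its factors is nonnegative and has these
monotonicity and convexity properties.

\begin{lemma}[Convexity after integration]\label{lem:convex}
The function \(\Psi(Q)=\int_0^\infty\varphi(P,Q)G(P,Q)\,dP\) is convex
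on \([0,\infty)\).
\end{lemma}

\begin{proof}
Write
\[
G(P,Q)=\frac1\pi\int_0^R\int_0^k
\mathbf1\{V_{P,Q}(r)<k^2-\tau^2\}\,d\tau\,dr .
\]
By \eqref{eq:V}, each set in this integral has the form
\(P^2+Q^2+2CPQ<e\) with \(e>0\) and \(C>1\). Equivalently,
\[
P<p(Q):=\sqrt{e+(C^2-1)Q^2}-CQ .
\]
The function \(p\) is convex and decreasing. It suffices to prove that
\(\Phi(Q)=\int_0^{p(Q)_+}\varphi(P,Q)\,dP\) is convex.

For \(a=2\), this is clear from \(\Phi=p_+^{\gamma+1}/(\gamma+1)\).

For \(a\ge4\), let \(Q_*\) solve \(p(Q_*)=Q_*\). Then \(\Phi\) vanishes
on \([Q_*,\infty)\). On \([0,Q_*]\), implicit differentiation gives
\[
p'=-\frac{Q+Cp}{p+CQ}\le-1 .
\]
Thus \(y=p+Q\) is convex and nonincreasing there, and
\(\Phi(Q)=\int_0^{y(Q)}\psi(\nu,Q)\,d\nu\). Hence
\[
\Phi'=y'\psi+\int_0^y\psi_Q\,d\nu\le0,\qquad
\Phi''=y''\psi+(y')^2\psi_\nu+2y'\psi_Q+\int_0^y\psi_{QQ}\,d\nu\ge0,
\]
where the terms outside the integrals are evaluated at \(\nu=y\).
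The function \(\Phi\) is therefore convex and decreases to zero on
\([0,Q_*]\), and its extension by zero is convex.
\end{proof}

\section{Proof of the lattice estimates}\label{sec:6}

\subsection{The weighted estimate}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Fix \(Q\in\cL\). Let \(x\) be the inverse of \(g=G(\cdot,Q)\), as in
Lemma~\ref{lem:quad}, and put \(W(s)=\int_0^s\varphi(P,Q)\,dP\).
The function \(\varphi(\cdot,Q)\) is convex and
\(\cL\subset[1/2,\infty)\). The midpoint inequality therefore gives
\[
\sum_{P\in\cL,\ P<s}\varphi(P,Q)\le W(s+\tfrac12)\qquad(s\ge0).
\]
Counting by radial levels and applying Lemmas~\ref{lem:quad}
and~\ref{lem:slope}, we obtain
\[
\sum_{P\in\cL}\varphi(P,Q)q(P,Q)
=\sum_{i:\ t_i<g(0)}\ \sum_{P\in\cL,\ P<x(t_i)}\varphi(P,Q)
\le\Psi(Q),
\]
with strict inequality if the left-hand side is positive. Multiply by
\(c_Xb(Q)\) and sum. By Lemmas~\ref{lem:midpoint} and~\ref{lem:convex},
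\[
c_X\sum_{Q\in\cL}b(Q)\Psi(Q)
\le c_X\int_0^\infty Q^{\gamma-1}\Psi(Q)\,dQ=\int G\,d\mu .
\]
If the lattice sum is positive, at least one of the inequalities summed
is strict. If it is zero, strictness follows from \(\int G\,d\mu>0\).
\end{proof}

\subsection{The shifted estimate}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
By \eqref{eq:V}, \(F\) is nonincreasing in each variable. It is also
nonincreasing in \(Q\) along each segment \(P+Q=\mathrm{const}\),
\(P\ge Q\).

Suppose \(a=2\). On the unit square centred at \((P,Q)\in\cL^2\), the
function \(F\) is at least \(F(P+\frac12,Q+\frac12)\). By
\eqref{eq:amgm} and the convexity of integer powers, this square has
\(\mu\)-measure at least \(c_Xb(Q)P^\gamma\). Summing over the squares
proves the claim.

Suppose \(a\ge4\), and fix an integer \(\nu\ge\gamma\). For \(z\ge0\),
\begin{equation}\label{eq:partial}
\sum_{Q\in\cL,\ Q+1/2\le z}b(Q)\psi(\nu,Q)
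\le\int_0^zs^{\gamma-1}\psi(\nu,s)\,ds .
\end{equation}
To see this, write \(\psi(\nu,s)\) on \([0,z]\) as the sum of
\((\psi(\nu,s)-\psi(\nu,z))_+\) and the constant \(\psi(\nu,z)\).
Lemma~\ref{lem:midpoint} applies to the first term. For the second, use
\(b(Q)\le\int_{Q-1/2}^{Q+1/2}s^{\gamma-1}\,ds\).

Put \(F_\nu(s)=F(\nu+\frac12-s,s)\) for \(0\le s\le\nu/2\). This
function is nonincreasing. If \(P,Q\in\cL\), \(P+Q=\nu\) and
\(\varphi(P,Q)>0\), then \(Q+\frac12\le\nu/2\) and
\[
F(P+\tfrac12,Q+\tfrac12)\le F(P,Q+\tfrac12)=F_\nu(Q+\tfrac12).
\]
Apply \eqref{eq:partial} to the level sets of \(F_\nu\). Then use the
convexity of \(\psi\) in \(\nu\) and the monotonicity of \(F\) in its
first variable. This gives
\[
\begin{aligned}
\sum_{P+Q=\nu}b(Q)\varphi(P,Q)F(P+\tfrac12,Q+\tfrac12)
&\le\int_0^{\nu/2}s^{\gamma-1}\psi(\nu,s)F_\nu(s)\,ds\\
&\le\int_{\nu-1/2}^{\nu+1/2}\int_0^{\nu'/2}
s^{\gamma-1}\psi(\nu',s)F(\nu'-s,s)\,ds\,d\nu' .
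\end{aligned}
\]
Multiplying by \(c_X\) and summing over \(\nu\) completes the proof.
\end{proof}

\section{Consequences and discussion}\label{sec:7}

\subsection{Magnetic flux}

As in \cite{FLPSmag,Li}, the quadrature tolerates an arbitrary
translation of the lattice. Realize \(\mathbb CH^n\) as the unit ball of
\(\mathbb C^n\), and centre \(B_R\) at the origin. For
\(\alpha\in\mathbb R\), let \(H_\alpha\) be the operator defined by the
closure of the form
\[
\int_{B_R}|du-i\alpha u\,d\arg z_1|^2,\qquad
u\in C_c^\infty(B_R\setminus\{z_1=0\}).
\]

\begin{corollary}[Aharonov--Bohm flux]\label{cor:flux}
For every \(\alpha\in\mathbb R\), the inclusive eigenvalue counting
function of \(H_\alpha\) satisfies \eqref{eq:ball}.
\end{corollary}

\begin{proof}
Here \(\gamma=n-1\). On the unit sphere write \(z=(z_1,z')\).
Separation of variables gives the complete family of angular
eigenfunctions
\[
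e^{i(\sigma+\alpha)\arg z_1}\,|z_1|^{|\sigma|}\,Y(z')\,\Pi_l(|z_1|^2),
\qquad\sigma\in\mathbb Z-\alpha .
\]
The factor \(Y\) is a harmonic polynomial of bidegree \((p_1,p_2)\) on
\(\mathbb C^\gamma\), and \(\Pi_l\) is a Jacobi polynomial of degree
\(l\). The total degree is \(|\sigma|+p_1+p_2+2l\), and the charge along
the Hopf fibre is \(\sigma+p_1-p_2\). The radial operator is therefore
\(\rho^2+L_{u+\sigma_+,\,v+(-\sigma)_+}\), where
\[
u=l+p_1+\gamma/2,\qquad v=l+p_2+\gamma/2 .
\]
For fixed \(\sigma\) and \(u,v\in\cL\), the multiplicity is the
dimension of the space of all polynomials of bidegree
\((u-\gamma/2,v-\gamma/2)\) on \(\mathbb C^\gamma\). It equals
\(b(u)b(v)/(\gamma-1)!^2\). By Lemma~\ref{lem:phase} and symmetry, the
count is at most
\[
\frac1{(\gamma-1)!^2}\sum_{u,v\in\cL}b(u)b(v)
\sum_{\sigma\in\mathbb Z-\alpha}q(u+|\sigma|,v).
\]
At most \(2(s+\frac12-u)_+\) values of \(\sigma\) satisfy
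\(u+|\sigma|<s\). Lemma~\ref{lem:quad} with \(W(s)=2(s-u)_+\) bounds the
inner sum by \(2\int_u^\infty G(P,v)\,dP\), strictly if that sum is
positive. This bound is convex in \(u\) because \(G\) decreases in
\(P\). It is convex in \(v\) by Lemma~\ref{lem:slope} and symmetry.
Two applications of Lemma~\ref{lem:midpoint} show that the count is
strictly less than
\[
\frac2{\gamma!\,(\gamma-1)!}\int_0^\infty\!\!\int_0^\infty
P^\gamma v^{\gamma-1}G(P,v)\,dP\,dv
=\int G\,d\mu=L_{0,d}|B_R|k^d.\qedhere
\]
\end{proof}

\subsection{Further questions}

We have not proved the optimal shift \(\rho^2\) for shells. The extra
unit in \eqref{eq:shell} comes from \eqref{eq:liouville}. One way to
remove it would be to extend the nonconvex cell estimates of \cite{Li}
to the action \(G_{r_2}-G_{r_1}\), whose slope is given explicitly by
\eqref{eq:slope}. The Neumann problem is not treated here. Nor are
symmetric spaces of higher rank, where the radial problem is no longer
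an ordinary differential equation.

\appendix
\section{The limiting phase}\label{app}

\begin{proof}[Proof of \eqref{eq:limit}]
The regular solution is a positive multiple of
\[
u(r)=(\sinh r)^{P+Q+1/2}(\cosh r)^{P-Q+1/2}\,
{}_2F_1\bigl(P+\tfrac12+i\kappa,P+\tfrac12-i\kappa;P+Q+1;-\sinh^2r\bigr).
\]
The connection formula for Jacobi functions \cite{Koo} gives
\(u(r)=A\sin(kr+\delta)+o(1)\) at infinity, where \(A>0\) and
\[
\delta=\im\bigl\{\log\Gamma(1+ik)-\log\Gamma(P+\tfrac12+i\kappa)
-\log\Gamma(Q+\tfrac12+i\kappa)\bigr\}-k\log2 .
\]
Thus \(\lim_{r\to\infty}(\vartheta(r)-kr)-\delta\) is a multiple of
\(2\pi\).

This difference is continuous in \((P,Q)\). Indeed, \(u\) and \(f\)
depend continuously on the parameters. Locally uniformly in them, \(u\)
is positive near zero, where consequently \(0<\vartheta<\pi\), and
\(\vartheta'-k\) decays exponentially. At \((P,Q)=(1/2,0)\) the
operator is \(-d^2/dr^2\), so \(\vartheta=kr\), and the duplication
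formula gives \(\delta=0\). Hence \(\vartheta(r)-kr\to\delta\) for all
admissible parameters.

Next put \(\ell(z)=z\log z-z\). As \(R\to\infty\), the right-hand side
of \eqref{eq:slope} converges boundedly to
\(\arg(P+i\kappa)=\im\ell'(P+i\kappa)\). The same holds with \(P\) and
\(Q\) interchanged. Since \(\pi G_R(0,0)=kR\), integration gives
\[
\lim_{R\to\infty}\{\pi G_R(P,Q)-kR\}
=\im\{2\ell(i\kappa)-\ell(P+i\kappa)-\ell(Q+i\kappa)\}=:I .
\]

For \(\operatorname{Re}z>0\), Binet's formula \cite[\S5.9]{DLMF} and the
duplication formula give
\[
\log\Gamma(1+z)=\ell(z)+\tfrac12\log(2\pi z)+\mathcal B_+(z),\qquad
\log\Gamma(\tfrac12+z)=\ell(z)+\tfrac12\log2\pi-\mathcal B_-(z),
\]
where
\[
\mathcal B_\pm(z)=\int_0^\infty e^{-zt}\phi_\pm(t)\,dt,\qquad
\phi_\pm(t)=\sum_{j\ge1}\frac{2(\pm1)^{j-1}}{t^2+4\pi^2j^2}.
\]
Both \(\phi_+\) and \(\phi_-\) are positive and decreasing. For
\(\phi_-\), this holds because the series for \(\phi_-\) and
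\(-\phi_-'\) alternate with decreasing terms. The sine transform of a
positive decreasing integrable function is nonnegative. Hence
\(\im\mathcal B_\pm(z)\le0\) for \(\operatorname{Re}z>0\) and
\(\im z>0\), and by continuity also on the positive imaginary axis.

Finally, \(\im\ell(ik)-k\log2=2\im\ell(i\kappa)\). Therefore
\[
\delta-I=\frac\pi4+\im\bigl\{\mathcal B_+(ik)+\mathcal B_-(P+i\kappa)
+\mathcal B_-(Q+i\kappa)\bigr\}\le\frac\pi4.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} M. Aizenman and E. H. Lieb, On semi-classical bounds for
eigenvalues of Schr\"odinger operators, \emph{Phys. Lett. A}
\textbf{66} (1978), 427--429.

\bibitem{BB} P. B\'erard and G. Besson, Spectres et groupes
cristallographiques II: domaines sph\'eriques, \emph{Ann. Inst. Fourier}
\textbf{30} (1980), 237--248.

\bibitem{BLP} R. G. Bettiol, E. A. Lauret and P. Piccione, Full Laplace
spectrum of distance spheres in symmetric spaces of rank one,
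\emph{Bull. Lond. Math. Soc.} \textbf{54} (2022), 1683--1704.

\bibitem{Crum} M. M. Crum, Associated Sturm--Liouville systems,
\emph{Quart. J. Math.} \textbf{6} (1955), 121--127.

\bibitem{DZ} G. Dai and L. Zhao, P\'olya's conjecture for hyperbolic
balls and Berezin--Li--Yau type inequalities, arXiv:2611.13910.

\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher,
P\'olya's conjecture for Euclidean balls, \emph{Invent. Math.}
\textbf{234} (2023), 129--169.

\bibitem{FLPSmag} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher,
Inequalities \`a la P\'olya for the Aharonov--Bohm eigenvalues of the
disk, \emph{J. Spectr. Theory} \textbf{14} (2024).

\bibitem{FLPSann} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher,
P\'olya's conjecture for Dirichlet eigenvalues of annuli,
\emph{J. Lond. Math. Soc.} \textbf{113} (2026).

\bibitem{FLW} R. L. Frank, M. Loss and T. Weidl, P\'olya's conjecture in
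the presence of a constant magnetic field, \emph{J. Eur. Math. Soc.}
\textbf{11} (2009), 1365--1383.

\bibitem{FMS} P. Freitas, J. Mao and I. Salavessa, P\'olya-type
inequalities on spheres and hemispheres, arXiv:2204.07277.

\bibitem{GGM} V. Glaser, H. Grosse and A. Martin, Bounds on the number
of eigenvalues of the Schr\"odinger operator, \emph{Comm. Math. Phys.}
\textbf{59} (1978), 197--212.

\bibitem{Hartman} P. Hartman, On differential equations and the function
\(J_\mu^2+Y_\mu^2\), \emph{Amer. J. Math.} \textbf{83} (1961), 154--188.

\bibitem{Horsley} D. E. Horsley, Bessel phase functions: calculation and
application, \emph{Numer. Math.} \textbf{136} (2017), 679--702.

\bibitem{ILW} A. Ilyin, A. Laptev and T. Weinmann, Lieb--Thirring
inequalities on manifolds with constant negative curvature,
\emph{J. Geom. Anal.} \textbf{34} (2024).

\bibitem{Koo} T. H. Koornwinder, Jacobi functions and analysis on
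noncompact semisimple Lie groups, in \emph{Special Functions: Group
Theoretical Aspects and Applications}, Reidel, 1984, 1--85.

\bibitem{Li} Y. Li, P\'olya's conjecture for Dirichlet eigenvalues of
spherical shells and Aharonov--Bohm annuli, arXiv:2610.27707.

\bibitem{LT} E. H. Lieb and W. E. Thirring, Inequalities for the moments
of the eigenvalues of the Schr\"odinger Hamiltonian and their relation
to Sobolev inequalities, in \emph{Studies in Mathematical Physics},
Princeton University Press, 1976, 269--303.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\bibitem{Polya54} G. P\'olya, \emph{Mathematics and Plausible
Reasoning}, Princeton University Press, 1954.

\bibitem{Polya61} G. P\'olya, On the eigenvalues of vibrating membranes,
\emph{Proc. London Math. Soc.} (3) \textbf{11} (1961), 419--433.

\bibitem{Str} R. S. Strichartz, Estimates for sums of eigenvalues for
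domains in homogeneous spaces, \emph{J. Funct. Anal.} \textbf{137}
(1996), 152--190.

\bibitem{TW} Q. Tang and Z. Wang, Strict Dirichlet P\'olya inequality
for simply connected planar domains, arXiv:2610.13139.

\end{thebibliography}
\end{document}
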